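\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\triv}{\underline{\mathbb{C}}}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of the homotopy classification of $S^3$-bundles over $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liu's homotopy classification of the total spaces of $S^3$-bundles over $\CP^2$. The homotopy equivalences are built from the squaring and cubing maps of line bundles by quaternion multiplication. The converse follows from one computation of a Chern character. The proof uses no surgery theory, no Kreck--Stolz invariants and no computation of $\pi_n(S^3)$ for $n>3$. It treats spin and nonspin bundles, and all Euler classes, together.
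\end{abstract}

\section{Introduction}

The total space of an $S^3$-bundle over $\CP^2$ with Euler number $l\neq0$ belongs to a class of $7$-manifolds which Kreck and Stolz classified up to diffeomorphism and homeomorphism \cite{KS}. Kruggel \cite{Kr1,Kr2} determined the homotopy types in part of this class. Escher and Ziller \cite{EZ} applied these results to the sphere bundles, and Liu \cite{Liu} completed the homotopy classification of the sphere bundles. The case $l=0$ had been treated by Wang \cite{Wang}; see \cite[\S1.2]{Liu}.

Liu's proof adapts the method of Crowley and Escher for bundles over $S^4$ \cite{CE}. It first produces fiber homotopy equivalences from Toda's computations, with an additional lifting argument from $BSG$ to $BSG(4)$ for nonspin bundles. It then shows by surgery theory that these equivalences exhaust the PL structure set, and concludes from a PL version of the Kreck--Stolz classification. Here we prove both directions of the theorem directly, without using any of these classification results.

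\emph{Convention}. Homotopy equivalences between oriented manifolds are required to preserve orientation. Cohomology has integer coefficients, except in formulas for Chern characters. A \emph{fiber map} between sphere bundles is a map covering the identity of the base, and its \emph{degree} is its degree on a fiber.

\subsection{Rank $4$ bundles and their clutching functions}\label{bundles}

Let $x$ generate $H^2(\CP^2)$, and orient $\CP^2$ by $x^2$. Write $\gamma^s$ for the $s$-th tensor power of the tautological line bundle, and $\triv$ for the trivial line bundle. The group $\pi_4(BSO(4))$ has a basis $\alpha,\beta$ with characteristic numbers $(e,p_1)=(0,4)$ and $(1,-2)$, respectively. For $\epsilon\in\{0,1\}$ and $k,l\in\Z$, let $\xi^\epsilon_{k,l}$ be the pullback of $(\triv\oplus\gamma^\epsilon)\vee(k\alpha+l\beta)$ under the pinch map $\CP^2\to\CP^2\vee S^4$. Its characteristic classes are
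\begin{equation}\label{cc}
w_2=\epsilon x \bmod 2,\qquad e=lx^2,\qquad p_1=(4k-2l+\epsilon)x^2 .
\end{equation}
Write $\CP^2=N\cup D$, where $D$ is a closed $4$-disc and $N\simeq S^2$ is the closure of its complement. An oriented rank $4$ bundle over $N$ is determined by $w_2$, and any two extensions over $D$ differ by an element of $\pi_4(BSO(4))$. So every oriented rank $4$ bundle over $\CP^2$ is some $\xi^\epsilon_{k,l}$, and \eqref{cc} tells us which.

Let $M^\epsilon_{k,l}$ be the sphere bundle of $\xi^\epsilon_{k,l}$. We orient the disc bundle by the product of $x^2$ with the Thom class, and $M^\epsilon_{k,l}$ as its boundary. In the notation of \cite{Liu}, $M^0_{k,l}=M_{k,l}$ and $M^1_{k,l}=M'_{k,l}$.

We need a description by quaternions. Let $S^3$ be the unit sphere of $\mathbb H=\C\oplus\C j$, and let $E$ be the sphere bundle of $\triv\oplus\gamma^\epsilon$ over $N$. A unitary trivialization of $\gamma$ over $D$ identifies $\partial E$ with $\partial D\times S^3=S^3\times S^3$. Then
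\begin{equation}\label{clutch}
M^\epsilon_{k,l}=E\cup_{\phi_{k,l}}(D\times S^3),\qquad
\phi_{k,l}(g,y)=(g,\;g^kyg^{l-k}),
\end{equation}
where $\phi_{k,l}$ maps $\partial E$ to $\partial D\times S^3$. These are the usual clutching functions \cite{Mil}, and the signs can be checked as follows. The bundle over $S^4$ clutched by $y\mapsto yg$ is complex, so it has $p_1=-2e$. We identify $\partial D$ with $S^3$ so that its Euler number is $+1$ rather than $-1$; it is then $\beta$. Quaternion conjugation reverses the orientation of the fiber, and shows that $y\mapsto g^{-1}y$ has $(e,p_1)=(-1,-2)$. Hence $y\mapsto gyg^{-1}$ has $(e,p_1)=(0,4)$ and gives $\alpha$.

\subsection{The classification theorem}

\begin{theorem}[Liu {\cite[Theorem 1.2]{Liu}}; Wang \cite{Wang} for $l=0$]\label{main}
Let $\epsilon\in\{0,1\}$ and $k,k',l\in\Z$. Then $M^\epsilon_{k,l}$ and $M^\epsilon_{k',l}$ are homotopy equivalent if and only if $k\equiv k'\pmod 6$. In that case they are fiber homotopy equivalent.
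\end{theorem}

Section \ref{suff} constructs the equivalences by correcting the degree of a power map to $1$. The ingredients are classical. Power maps of line bundles are the starting point of Adams's work on $J(X)$ \cite{AdI}, and Meyerhoff and Petrie \cite{MP} combined power maps, in a different way, into equivariant maps of degree one. Fiberwise multiplications on sphere bundles are studied in \cite{CC}. Lemma \ref{comm} is the bilinearity of the Samelson product \cite{Sam}.

Section \ref{nec} proves the converse. For sphere bundles with a section one can restrict the Spivak fibration to the base, as Shen and Su do in the stable range \cite[\S9]{SS}, but for $l\ne0$ there is no section. Instead we glue the two disc bundles along the given homotopy equivalence. Gluing two coboundaries and applying an integrality theorem is the idea behind the invariants of \cite{KS}. Our glued space is only a finite complex, so we use the integrality property that underlies Adams's complex $e$-invariant \cite{AdIV}. A relation between Kreck--Stolz invariants and the $e$-invariant appears in \cite{CG}. For $\epsilon=1$ and $l$ odd, the converse also follows from \cite{Kr2} and the computations in \cite{EZ}.

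\section{Fiber homotopy equivalences from power maps}\label{suff}

The transition functions of $\triv\oplus\gamma^\epsilon$ act on $\mathbb H$ by $u+vj\mapsto u+tvj$, with $t\in\C$ and $|t|=1$. This is conjugation by a square root of $t$. Therefore $E\to N$ is a bundle of groups, and on $\partial E=S^3\times S^3$ the multiplication is that of the second factor.

\begin{lemma}\label{comm}
For all $m,d\in\Z$, the following maps $S^3\times S^3\to S^3$ are homotopic:
\[
(g,y)\mapsto g^my^dg^{-m}y^{1-d},\qquad (g,y)\mapsto g^{md}yg^{-md}.
\]
\end{lemma}

\begin{proof}
The two maps are $[g^m,y^d]\,y$ and $[g^{md},y]\,y$, where $[g,y]=gyg^{-1}y^{-1}$. The commutator factors through $S^3\wedge S^3=S^6$. The self-maps $g\wedge y\mapsto g^m\wedge y^d$ and $g\wedge y\mapsto g^{md}\wedge y$ of $S^6$ both have degree $md$, so they are homotopic.
\end{proof}

\begin{proposition}\label{fhe}
For all $\epsilon,k,l$ there is a fiber homotopy equivalence $M^\epsilon_{k,l}\to M^\epsilon_{k+6,l}$.
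\end{proposition}

\begin{proof}
For $d\geq1$, the map $(u,v)\mapsto(u,v^{\otimes d})$, rescaled to unit length, is a fiber map
\[
P\colon S(\triv\oplus\gamma^s)\longrightarrow S(\triv\oplus\gamma^{sd})
\]
of degree $d$. The bundle $\triv\oplus\gamma^s$ has $w_2=sx \bmod 2$, $e=0$ and $p_1=s^2x^2$. Choose $s$ and $d$ from the following table. By \eqref{cc}, $P$ is then a map $M^\epsilon_{a,0}\to M^\epsilon_{b,0}$ with $a$ and $b$ as shown.
\begin{center}
\begin{tabular}{c|cc|cc}
$\epsilon$ & $s$ & $d$ & $a$ & $b$\\ \hline
$0$ & $2$ & $2$ & $1$ & $4$\\
$1$ & $1$ & $3$ & $0$ & $2$
\end{tabular}
\end{center}
Put $m=a-b$. In both rows $md=-6$.

Let $P_E$ and $P_D$ be the restrictions of $P$ to the two pieces in \eqref{clutch}. Since $D$ is contractible and $y\mapsto y^d$ has degree $d$, the map $P_D$ is fiber homotopic to $(g,y)\mapsto(g,y^d)$. On $\partial E$ we therefore have a fiber homotopy
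\[
P_E=\phi_{b,0}^{-1}\circ P_D\circ\phi_{a,0}\;\simeq\;\bigl((g,y)\mapsto(g,\;g^my^dg^{-m})\bigr).
\]
Using the multiplication in the fibers of $E$, define
\[
F\colon E\to E,\qquad F(y)=P_E(y)\,y^{1-d}.
\]
By Lemma \ref{comm}, $F|_{\partial E}$ is fiber homotopic to $\phi_{md,0}=\phi_{-6,0}$. Carrying out this homotopy over a collar of $\partial N$, we may assume that $F|_{\partial E}=\phi_{-6,0}$.

Now $\phi_{k+6,l}\circ\phi_{-6,0}=\phi_{k,l}$. So $F$ and the identity of $D\times S^3$ fit together to a fiber map $M^\epsilon_{k,l}\to M^\epsilon_{k+6,l}$. It has degree $1$ on the fibers over $D$, hence on every fiber. By Dold's theorem \cite[Theorem 6.3]{Dold}, a fiber map of bundles over a CW complex which is a homotopy equivalence on each fiber is a fiber homotopy equivalence. Our map preserves the orientations of base and fiber, hence that of the total space.
\end{proof}

\section{The Chern character and the homotopy classification}\label{nec}

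We use two standard facts about complex $K$-theory.
\begin{enumerate}
\item[(K1)] Let $\xi$ be an oriented real vector bundle of even rank over a finite complex, with Thom class $U$, and let $c$ be an integral lift of $w_2(\xi)$. Then there is a class $\lambda\in K(D(\xi),S(\xi))$, the spin$^c$ Thom class, with
\[
\ch\lambda=e^{c/2}\hat A(\xi)^{-1}\,U=e^{c/2}\Bigl(1+\frac{p_1(\xi)}{24}+\cdots\Bigr)U .
\]
See \cite{AH59} and \cite[\S12]{ABS}.
\item[(K2)] If $X$ is a finite complex with torsion-free cohomology and $\mu\in K(X)$, then the nonzero component of $\ch\mu$ of lowest degree is an integral class \cite[\S2.5]{AH61}.
\end{enumerate}

For $i=0,1$, let $M_i=M^\epsilon_{k_i,l}$ and let $W_i$ be the corresponding disc bundle. Suppose that $f\colon M_0\to M_1$ is a homotopy equivalence, which we may take to be cellular. Let $C$ be its mapping cylinder, and form the $8$-dimensional finite complex
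\[
X=W_0\cup_{M_0}C\cup_{M_1}W_1 .
\]
Then $X/C=W_0/M_0\vee W_1/M_1$. Let $q_i\colon X\to W_i/M_i$ be the map which collapses $C\cup W_{1-i}$. Both ends of $C$ are deformation retracts of $C$, so $C\cup W_{1-i}$ deformation retracts to $W_{1-i}$. The groups $H^*(W_i,M_i)$ and $H^*(W_{1-i})$ are free and lie in even degrees. We thus have exact sequences
\begin{equation}\label{ses}
0\longrightarrow H^*(W_i,M_i)\xrightarrow{\;q_i^*\;}H^*(X)\longrightarrow H^*(W_{1-i})\longrightarrow0\qquad(i=0,1).
\end{equation}
In particular $H^*(X)$ is torsion-free, and $H^2(X)$ has a generator $z$ which restricts to $\pm x$ on each $W_i$. Whatever the signs, $z^2$ restricts to $x^2$.

Let $\bar U_i\in H^4(W_i,M_i)$ be the Thom class and put $U_i=q_i^*\bar U_i$. The image of $q_i^*$ has basis $U_i,\,zU_i,\,z^2U_i$. In particular, $z^2U_0$ generates $H^8(X)\cong\Z$.

\begin{lemma}\label{rel}
In $H^*(X)$ we have $z(U_0+U_1)=0$ and $U_0+U_1=lz^2$.
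\end{lemma}

\begin{proof}
Consider the coboundary
\[
\delta\colon H^5(C)\longrightarrow H^6(X,C)=H^6(W_0,M_0)\oplus H^6(W_1,M_1).
\]
Its first component is an isomorphism, because $H^5(C)\cong H^5(M_0)$ and $H^5(W_0)=H^6(W_0)=0$. So there are $v\in H^5(C)$ and $n\in\Z$ with $\delta v=(z\bar U_0,\,nz\bar U_1)$. Then $\delta(zv)=(z^2\bar U_0,\,nz^2\bar U_1)$. By our choice of orientations, this says that
\[
\langle zv,[M_0]\rangle=1,\qquad\langle zv,[M_1]\rangle=n .
\]
Since $f$ preserves orientation, $[M_0]=[M_1]$ in $H_7(C)$, and so $n=1$. The image of $\delta v$ in $H^6(X)$ is zero, which is the first relation.

The class $U_i$ restricts to the Euler class $lx^2$ on $W_i$, and to zero on $W_{1-i}$. Hence $U_0+U_1-lz^2$ vanishes on both $W_0$ and $W_1$. By \eqref{ses} it equals $rU_0$ for some $r\in\Z$. If $l\neq0$, restriction to $W_0$ gives $rlx^2=0$. If $l=0$, multiplication by $z$ gives $rzU_0=0$. In either case $r=0$.
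\end{proof}

\begin{proposition}\label{cong}
If $M^\epsilon_{k_0,l}$ and $M^\epsilon_{k_1,l}$ are homotopy equivalent, then $k_0\equiv k_1\pmod6$.
\end{proposition}

\begin{proof}
Form $X$ as above. Apply (K1) to $\xi^\epsilon_{k_i,l}$ with $c=\epsilon z|_{W_i}$, and pull back by $q_i$. By \eqref{cc}, this gives classes $\lambda_i\in K(X)$ with
\[
\ch\lambda_i=e^{\epsilon z/2}\,U_i+\frac{4k_i-2l+\epsilon}{24}\,z^2U_i .
\]
Lemma \ref{rel} implies
\[
e^{\epsilon z/2}(U_0+U_1)=lz^2,\qquad z^2U_1=-z^2U_0,\qquad lz^3=0 .
\]
Let $L$ be the complex line bundle over $X$ with $c_1(L)=z$. The last identity gives $\ch\bigl(l(L-1)^2\bigr)=l(e^z-1)^2=lz^2$. Therefore
\[
\ch\bigl(\lambda_0+\lambda_1-l(L-1)^2\bigr)=\frac{k_0-k_1}{6}\,z^2U_0 .
\]
By (K2) this class is integral. Since $z^2U_0$ generates $H^8(X)$, the number $(k_0-k_1)/6$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
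If $k\equiv k'\pmod 6$, compose the fiber homotopy equivalences of Proposition \ref{fhe}, or their inverses. The converse is Proposition \ref{cong}.
\end{proof}

\begin{remark}
The manifold $M^\epsilon_{k,l}$ has $w_2=(1+\epsilon)x \bmod 2$, so its homotopy type determines $\epsilon$. By \eqref{cc}, Theorem \ref{main} can therefore be stated without parameters: two oriented rank $4$ bundles over $\CP^2$ with the same Euler class have homotopy equivalent sphere bundles exactly when their first Pontrjagin classes agree modulo $24$.
\end{remark}

\end{document}
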